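\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\title{Short Proofs on Colouring Kneser-type Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{dichromatic number} of a graph is the least $q$ for which each of its orientations splits into $q$ acyclic sets. Harutyunyan and Puig i Surroca proved that, for large $n$ and $2\leq k\leq\frac n2$, the Kneser graph $KG(n,k)$ has dichromatic number at least $\lfloor\frac1{16}(n-2k+2)\rfloor$. We deduce this in about a page from Lov\'asz's theorem on undirected Kneser graphs. The proof works for every $n$, and shows that $\frac1{16}$ can be replaced by $1-o(1)$ as $n-2k\to\infty$. We then give a short proof of their theorem on the list dichromatic number of $KG(n,k)$, showing that this number is $\Theta(n\ln\frac nk)$ throughout the larger range $2\leq k\leq\frac n3$.
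\end{abstract}

\begin{center}
\small{\textbf{Mathematics Subject Classification:} 05C15, 05C20}

\small{\textbf{Keywords:} dichromatic number, list dichromatic number, Kneser graphs, Borsuk graphs}
\end{center}

\section{Introduction}

All graphs are simple, and finite unless we say otherwise. A set of vertices of a digraph is \emph{acyclic} if it contains no directed cycle, and a colouring of a digraph is \emph{proper} if its colour classes are acyclic. Following Neumann-Lara~\cite{NL}, the fewest colours in such a colouring is the \emph{dichromatic number} of the digraph. For a graph $G$, we write $\vec\chi(G)$ for the largest dichromatic number of an orientation of $G$. It never exceeds the chromatic number $\chi(G)$, and Erd\H os and Neumann-Lara~\cite{Erdos} conjectured that it tends to infinity with $\chi(G)$.

Mohar and Wu~\cite{MW} proved a fractional form of the conjecture. This made Kneser graphs a natural test case, since their chromatic number can be far larger than their fractional chromatic number. Strengthening a bound from~\cite{MW}, Harutyunyan and Puig i Surroca~\cite{HP} showed that $\vec\chi$ and $\chi$ have the same order on Kneser graphs that are not complete. Our main purpose is to give a simpler proof of their theorem.

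There is also a list version of the problem. The \emph{list dichromatic number} $\vec\chi_\ell(G)$ is the least $q$ such that, for any orientation of $G$ and any lists of $q$ colours at the vertices, a proper colouring can be chosen from the lists. It lies between $\vec\chi(G)$ and the list chromatic number $\chi_\ell(G)$. Its order was found in~\cite{HP} for those Kneser graphs whose list chromatic number had been estimated by Bulankina and Kupavskii~\cite{BK}.

Section~\ref{sec:main} contains the proof of the main theorem, and applies the same argument to Borsuk graphs. Section~\ref{sec:lists}, which is not needed for the main theorem, treats lists. No result of~\cite{HP} or~\cite{MW} is used in the proofs.

\section{The dichromatic number of Kneser and Borsuk graphs}\label{sec:main}

The vertices of the \emph{Kneser graph} $KG(n,k)$ are the $k$-subsets of $[n]=\{1,\dots,n\}$, and its edges are the disjoint pairs. The only result that we assume for the main theorem is Lov\'asz's formula for its chromatic number.

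\begin{teo}[\cite{Lovasz}]\label{thm:Lovasz}
If $1\leq k\leq\frac n2$, then $\chi(KG(n,k))=n-2k+2$.
\end{teo}

Mohar and Wu~\cite{MW} obtained $\vec\chi(KG(n,k))\geq\lfloor (n-2k+2)/(8\log_2\frac nk)\rfloor$ by embedding blow-ups of smaller Kneser graphs into $KG(n,k)$. Their proof needs three choices of embedding and several special cases. The bound $\lfloor\frac1{16}(n-2k+2)\rfloor$ of~\cite{HP} rests on that theorem, and hence on Theorem~\ref{thm:Lovasz}, when $k\geq\frac n4$. For smaller $k$ it comes from a quantitative version of Greene's topological argument~\cite{Greene}, with separate estimates for $k$ below and above $n^{1/5}$.

We replace both halves by a single step: we keep the ground set, and colour each $s$-set, for a suitable $s>k$, with the most frequent colour among its $k$-subsets. Kupavskii~\cite[Section~3]{Kup} used this device for random subgraphs of Kneser graphs, and credits it to Alon. Our observation is that it combines with the following lemma to cover all $k\geq2$ at once. The lemma is essentially due to Aboulker, Havet, Pirot and Schabanel~\cite[Lemma~2.4]{AHPS}, and similar union bounds appear in~\cite{HP,MW}.

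\begin{lemma}\label{lem:sparse}
Every graph of order $N$ has an orientation in which each acyclic set $X$ spans at most $|X|\log_2(2N)$ edges.
\end{lemma}
\begin{proof}
Take a uniformly random orientation. An acyclic set can be ordered so that all its arcs point forwards. A given sequence of $j$ distinct vertices spanning more than $j\log_2(2N)$ edges has all its arcs pointing forwards with probability less than $(2N)^{-j}$. So the orientation fails with probability at most $\sum_{j=1}^N N^j(2N)^{-j}<1$.
\end{proof}

The next lemma is a variant of the blow-up lemma of~\cite{MW}. The point is that, as in~\cite{Kup}, the sets $V_x$ may overlap, so no embedding has to be constructed.

\begin{lemma}\label{lem:majority}
Let $G$ be a graph of order $N$ and $H$ a possibly infinite graph. Suppose that each $x\in V(H)$ is given a set $V_x$ of $m\geq1$ vertices of $G$, and that every vertex of $V_x$ is adjacent to every vertex of $V_y$ whenever $xy\in E(H)$. Then
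\[\vec\chi(G)\geq\min\left\{\chi(H),\ \frac{m}{2\log_2(2N)}\right\}.\]
\end{lemma}
\begin{proof}
Suppose that $q=\vec\chi(G)<\chi(H)$, and properly colour the orientation from Lemma~\ref{lem:sparse} with $q$ colours. Give each $x\in V(H)$ a colour that occurs at least $h=\lceil m/q\rceil$ times in $V_x$. Two adjacent vertices of $H$ receive the same colour, so some colour class of $G$ contains a copy of $K_{h,h}$. Its $2h$ vertices form an acyclic set, whence $h^2\leq2h\log_2(2N)$. Thus $m/q\leq h\leq2\log_2(2N)$.
\end{proof}

Part (i) below is the theorem of~\cite{HP}, without the assumption that $n$ is large.

\begin{teo}\label{thm:Kneser}
For all integers $n,k$ with $2\leq k\leq\frac n2$,
\begin{enumerate}
\item[\textup{(i)}] $\vec\chi(KG(n,k))\geq\left\lfloor\frac1{16}\chi(KG(n,k))\right\rfloor$;
\item[\textup{(ii)}] $\vec\chi(KG(n,k))\geq\min\left\{\chi(KG(n,k))-6,\ n-7\sqrt{n\log_2n}\right\}$.
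\end{enumerate}
\end{teo}
\begin{proof}
Let $s$ be an integer with $k+3\leq s\leq\frac n2$. Subsets of disjoint sets are disjoint, so Lemma~\ref{lem:majority} applies to $G=KG(n,k)$, $H=KG(n,s)$ and $V_S=\binom Sk$. Here $2N=2\binom nk\leq n^k$. Also $m=\binom sk\geq ks^2/6$: this is immediate for $k=2$, and otherwise $\binom sk\geq\binom s3\geq(s-3)s^2/6$. With Theorem~\ref{thm:Lovasz} we get
\begin{equation}\label{eq:main}
\vec\chi(KG(n,k))\geq\min\left\{n-2s+2,\ \frac{s^2}{12\log_2n}\right\}.
\end{equation}
It remains to choose $s$.

(i) Let $p=\lfloor\frac1{16}(n-2k+2)\rfloor\leq\frac n{16}$. We may assume that $p\geq1$, so $n\geq16$ and $\log_2n\leq\frac n4$. Take $s=\lceil\frac n2\rceil-p$, which is allowed because $k-1+7p\leq s\leq\frac n2$. The first term in~\eqref{eq:main} exceeds $2p$. As $s\geq\frac{7n}{16}$, the second is at least $\frac{s^2}{3n}\geq\frac{49n}{768}>\frac n{16}\geq p$.

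(ii) Take $s=\max\{k+3,\lceil\sqrt{12n\log_2n}\,\rceil\}$. Then $\vec\chi(KG(n,k))\geq n-2s+2$, by~\eqref{eq:main} if $s\leq\frac n2$ and trivially otherwise. The claim follows since $2\sqrt{12}<7$.
\end{proof}

By (ii), the ratio $\vec\chi(KG(n,k))/\chi(KG(n,k))$ tends to $1$ as $n-2k\to\infty$, uniformly in $k\geq2$.

Lemma~\ref{lem:majority} also gives the result of~\cite{HP} on Borsuk graphs. For $a\in(0,2)$, the \emph{Borsuk graph} $BG(n+1,a)$ joins two points of the unit sphere $\mathbb S^n\subseteq\mathbb R^{n+1}$ when their distance is at least $a$. One form of the Borsuk--Ulam theorem says that $\chi(BG(n+1,a))\geq n+2$ for all such $a$; see~\cite{Matousek}.

\begin{teo}[\cite{HP}]\label{thm:Borsuk}
If $n\geq1$ and $0<a<2$, then $\vec\chi(BG(n+1,a))\geq n+2$.
\end{teo}
\begin{proof}
Let $\delta=(2-a)/3$. Cover $\mathbb S^n$ by a finite number $M$ of open caps of diameter at most $\delta$, and pick $m$ points in each cap. Let $G$ be the subgraph of $BG(n+1,a)$ induced by these points. For $x\in\mathbb S^n$, let $V_x$ be the set picked in one of the caps containing $x$. By the triangle inequality, Lemma~\ref{lem:majority} applies with $H=BG(n+1,a+2\delta)$. Hence $\vec\chi(G)\geq\min\{n+2,\,m/(2\log_2(2Mm))\}$, which equals $n+2$ for large $m$.
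\end{proof}

\section{The list dichromatic number of Kneser graphs}\label{sec:lists}

Bulankina and Kupavskii~\cite{BK} proved that $\chi_\ell(KG(n,k))\leq n\ln\frac nk+n$ for $1\leq k\leq\frac n2$, and gave a lower bound $c_\varepsilon n\ln n$ for $2\leq k\leq n^{1/2-\varepsilon}$. In~\cite{HP} that lower bound is transferred to $\vec\chi_\ell$ through six lemmas on covers and tensor products, and the range $k\leq n^{1-\varepsilon}$ is left open. In the undirected case, Koshelev~\cite{Koshelev} has since used containers and eigenvalues to show that the upper bound has the right order for all $2\leq k\leq(\frac12-\varepsilon)n$.

We apply the container approach directly to acyclic sets. The first subsection proves a bound in terms of eigenvalues, and the second specialises it.

\subsection{Graphs with small eigenvalues}

An \emph{$(N,d,\lambda)$-graph} is a $d$-regular graph of order $N$, with $d\geq1$, whose adjacency eigenvalues, apart from one copy of $d$, have absolute value at most $\lambda$. Write $\deg_Y(v)$ for the number of neighbours of $v$ in $Y$. We need the expander mixing lemma.

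\begin{lemma}[{\cite[Section~9.2]{AS}}]\label{lem:mixing}
Any two sets $X,Y$ of vertices of an $(N,d,\lambda)$-graph satisfy
\[\Big|\sum_{v\in X}\deg_Y(v)-\frac dN|X||Y|\Big|\leq\lambda\sqrt{|X||Y|}.\]
\end{lemma}

We first place all acyclic sets inside a few small sets. The argument is in the style of Kleitman and Winston~\cite{KW}; see Nenadov~\cite{Nenadov} for an earlier extension of their method from independent sets to sparse sets.

\begin{lemma}\label{lem:containers}
Let $G$ be an $(N,d,\lambda)$-graph with $N$ sufficiently large and $\lambda\geq\ln^3N$, oriented as in Lemma~\ref{lem:sparse}. There is a family $\mathcal C$ of sets of at most $3\lambda N/d$ vertices such that $\ln|\mathcal C|=O(\frac Nd\ln^3N)$ and every acyclic set is contained in a member of $\mathcal C$.
\end{lemma}
\begin{proof}
Let $h=\lceil2\log_2(2N)\rceil$. For $T\subseteq V(G)$ define
\[W_T=\{v\in V(G)\mid\deg_T(v)<h\},\qquad C_T=\{v\in W_T\mid\deg_{W_T}(v)\leq\tfrac d{2N}|W_T|\}.\]
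Lemma~\ref{lem:mixing} gives $\frac d{2N}|C_T||W_T|\leq\lambda\sqrt{|C_T||W_T|}\leq\lambda|W_T|$, so $|C_T|\leq2\lambda N/d$.

Let $I$ be acyclic. Start with $T=\emptyset$ and, as long as there is a vertex $v\in(I\cap W_T)\setminus(T\cup C_T)$, add it to $T$. Such a step lowers the quantity
\[\Phi=\sum_{w\in W_T}\big(h-\deg_T(w)\big)\leq h|W_T|\]
by $\deg_{W_T}(v)>\frac d{2N}|W_T|\geq\frac d{2hN}\Phi$. Initially $\Phi=hN$, and $\Phi\geq1$ before each step. So the process stops after at most $t=1+\frac{2hN}d\ln(hN)=O(\frac Nd\ln^2N)$ steps.

At the end $I\subseteq C_T\cup T\cup R$, where $R=I\setminus(T\cup W_T)$. Each vertex of $R$ has at least $h$ neighbours in $T$, and $T\cup R$ is acyclic. By the choice of the orientation, $h|R|\leq\frac h2(|T|+|R|)$, so $|R|\leq|T|\leq t$.

Let $\mathcal C$ consist of all sets $C_T\cup T\cup R$ with $T,R\subseteq V(G)$ and $|T|,|R|\leq t$. There are at most $(N+1)^{2t}$ of them. Each has size at most $2\lambda N/d+2t$, which is at most $3\lambda N/d$ for large $N$.
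\end{proof}

We now choose the lists at random. This way of using containers is known from the undirected setting~\cite{ST,BK} and is also used in~\cite{HP}; our calculation is essentially the one in~\cite{Koshelev}.

\begin{teo}\label{thm:spectral}
Let $\rho>3$ and $c=\frac1{15}(1-\frac3\rho)$. If $N$ is sufficiently large in terms of $\rho$, then every $(N,d,\lambda)$-graph $G$ with $\ln^\rho N\leq\lambda\leq\frac d{24}$ satisfies $\vec\chi_\ell(G)\geq c\,\frac d\lambda\ln\lambda$.
\end{teo}
\begin{proof}
Take the orientation and the family $\mathcal C$ of Lemma~\ref{lem:containers}. Let $q=\lfloor c\frac d\lambda\ln\lambda\rfloor$; we may assume that $q\geq1$. Give each vertex $v$, independently, a uniformly random list $L(v)\in\binom{[2q]}q$. If a proper colouring can be chosen from these lists, then there are $C_1,\dots,C_{2q}\in\mathcal C$ such that, for every $v$, the list $L(v)$ meets $J(v)=\{i\mid v\in C_i\}$.

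Fix $C_1,\dots,C_{2q}$. The average of $|J(v)|$ is at most $6q\lambda/d$, so at least $N/2$ vertices have $|J(v)|\leq12q\lambda/d\leq\min\{q/2,\,12c\ln\lambda\}$. For each of them,
\[\mathbb P\big(L(v)\cap J(v)=\emptyset\big)=\prod_{i=0}^{|J(v)|-1}\frac{q-i}{2q-i}\geq3^{-|J(v)|}\geq\lambda^{-14c}.\]
Since $\ln^3N\leq\lambda^{3/\rho}=\lambda^{1-15c}$, the probability that a proper colouring can be chosen is at most
\[|\mathcal C|^{2q}\big(1-\lambda^{-14c}\big)^{N/2}\leq\exp\Big(O\big(N\lambda^{-15c}\ln\lambda\big)-\tfrac12N\lambda^{-14c}\Big).\]
This is less than $1$ when $N$, and with it $\lambda$, is large. Hence $\vec\chi_\ell(G)\geq q+1$.
\end{proof}

\subsection{Kneser graphs and complete multipartite graphs}

For $n>2k$, the graph $KG(n,k)$ is connected and its distinct eigenvalues are $(-1)^j\binom{n-k-j}{k-j}$, $0\leq j\leq k$; see~\cite[Section~9.4]{GR}. It is therefore an $(N,d,\lambda)$-graph with
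\[N=\binom nk,\qquad d=\binom{n-k}k,\qquad\lambda=\binom{n-k-1}{k-1}.\]

\begin{teo}\label{thm:list}
There is an absolute constant $c_0>0$ such that $\vec\chi_\ell(KG(n,k))\geq c_0\,n\ln\frac nk$ whenever $2\leq k\leq\frac n3$.
\end{teo}
\begin{proof}
By decreasing $c_0$ we may assume that $n$ is large. If $k>\frac n{25}$, the bound $\lfloor\frac n{48}\rfloor$ from Theorem~\ref{thm:Kneser}(i) suffices. Otherwise let $y=d/\lambda=(n-k)/k\geq24$. Then $\lambda\geq\big(\frac{n-k-1}{k-1}\big)^{k-1}\geq y^{k-1}$, and
\[(n/k)^k\leq N\leq(en/k)^k\leq y^{2k}\leq\lambda^4.\]
In particular $\lambda\geq N^{1/4}\geq\ln^4N$. Theorem~\ref{thm:spectral} with $\rho=4$ now gives
\[\vec\chi_\ell(KG(n,k))\geq\frac y{60}\ln\lambda\geq\frac{n-k}{240}\ln\frac nk.\qedhere\]
\end{proof}

By the upper bound of~\cite{BK}, Theorem~\ref{thm:list} is tight up to the constant. It shows that $\vec\chi_\ell(KG(n,k))=\Theta(n\ln n)$ for $2\leq k\leq n^{1-\varepsilon}$ and any fixed $\varepsilon>0$. This contains the list theorem of~\cite{HP} and settles the range left open there.

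\begin{remark}
Let $K_{m*r}$ be the complete multipartite graph with $r\geq2$ parts of size $m$. It is shown in~\cite{HP} that $\vec\chi_\ell(K_{m*r})=\Omega(r\ln m)$ when $m\geq\max\{\ln^\rho r,2\}$ for a fixed $\rho>3$. This can be recovered as well. Each $m$ allows only finitely many $r$, so assume that $m$ is large, and fix $\rho'\in(3,\rho)$. Then $\ln(mr)\leq m^{1/\rho}+\ln m\leq m^{1/\rho'}$. The nontrivial eigenvalues of $K_{m*r}$ are $0$ and $-m$, so it is an $(mr,m(r-1),m)$-graph. For $r\geq25$, Theorem~\ref{thm:spectral} with exponent $\rho'$ gives the bound. For $r<25$, it follows from the estimate $\vec\chi_\ell(K_{m,m})=\Omega(\ln m)$ of Bensmail, Harutyunyan and Le~\cite{BHL}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHPS} P.~Aboulker, F.~Havet, F.~Pirot and J.~Schabanel. Minimum acyclic number and maximum dichromatic number of oriented triangle-free graphs of a given order. arXiv:2403.02298, 2024.

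\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{BHL} J.~Bensmail, A.~Harutyunyan and N.~K. Le. List coloring digraphs. \emph{J. Graph Theory}, 87(4):492--508, 2018.

\bibitem{BK} V.~Bulankina and A.~Kupavskii. Choice number of Kneser graphs. \emph{Discrete Math.}, 345(11):113097, 2022.

\bibitem{Erdos} P.~Erd\H os. Problems and results in number theory and graph theory. In \emph{Proceedings of the Ninth Manitoba Conference on Numerical Mathematics and Computing}, pages 3--21, 1979.

\bibitem{GR} C.~Godsil and G.~Royle. \emph{Algebraic Graph Theory}. Springer, 2001.

\bibitem{Greene} J.~E. Greene. A new short proof of Kneser's conjecture. \emph{Amer. Math. Monthly}, 109(10):918--920, 2002.

\bibitem{HP} A.~Harutyunyan and G.~Puig i Surroca. Colouring complete multipartite and Kneser-type digraphs. \emph{Electron. J. Combin.}, 32(3):P3.1, 2025. arXiv:2309.16565.

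\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 41(2):167--172, 1982.

\bibitem{Koshelev} M.~Koshelev. List chromatic number of $G(n,r,s)$ graphs. arXiv:2610.13723, 2026.

\bibitem{Kup} A.~Kupavskii. Random Kneser graphs and hypergraphs. \emph{Electron. J. Combin.}, 25(4), 2018. arXiv:1612.03868.

\bibitem{Lovasz} L.~Lov\'asz. Kneser's conjecture, chromatic number, and homotopy. \emph{J. Combin. Theory Ser. A}, 25(3):319--324, 1978.

\bibitem{Matousek} J.~Matou\v sek. \emph{Using the Borsuk--Ulam Theorem}. Springer, 2003.

\bibitem{MW} B.~Mohar and H.~Wu. Dichromatic number and fractional chromatic number. \emph{Forum Math. Sigma}, 4:e32, 2016.

\bibitem{Nenadov} R.~Nenadov. Counting sparse induced subgraphs in locally dense graphs. arXiv:2410.18581, 2024.

\bibitem{NL} V.~Neumann-Lara. The dichromatic number of a digraph. \emph{J. Combin. Theory Ser. B}, 33(3):265--270, 1982.

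\bibitem{ST} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.}, 201(3):925--992, 2015.

\end{thebibliography}

\end{document}
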